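\documentclass[10pt]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{definition}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prop}[lma]{Proposition}
\newtheorem{df}[lma]{Definition}
\newtheorem{rem}[lma]{Remark}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\I}{\infty}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Lt}{\mathtt{Lt}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\uK}{\underline{K}}
\newcommand{\Ka}{\overline{K}{}_1^{\mathrm{alg}}}
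\newcommand{\cl}[1]{\langle #1\rangle}

\title{Compact groups whose Rokhlin actions are dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the second-countable compact groups $G$ all of whose Rokhlin actions on unital $C^*$-algebras are dual actions: they are those whose identity component is a Lie group of dimension at most one. For these groups, the Rokhlin property implies the strong Rokhlin property. Every other group has a Rokhlin action on a simple nuclear $C^*$-algebra which is not dual.

For actions on simple, separable, nuclear, $\JS$-stable algebras, the answer changes in one word: the identity component must be a Lie group of \emph{rank} at most one. We also characterize equivariant semiprojectivity of $C(G)$ without assuming that $G$ is abelian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Rokhlin property is the hypothesis behind Izumi's classification of finite group actions \cite{Izu}. In its extension to compact groups, due to Hirshberg and Winter \cite{HW}, one asks for an equivariant copy of $C(G)$ in the central sequence algebra. By Landstad duality \cite{Qui}, an equivariant copy of $C(G)$ in the algebra itself is exactly what makes an action dual. It is thus natural to ask whether the first condition implies the second. When it does, the whole system is recovered from a coaction on its fixed point algebra.

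Gardella gave a positive answer for abelian compact Lie groups of dimension at most one \cite[Theorem~4.6]{Gar}. (The abstract of \cite{Gar} omits the word ``abelian'', but the theorem and its proof require it.) His argument shows that Rokhlin actions of these groups have the \emph{strong} Rokhlin property, and he suspected that this fails in general; see the comments after Remark~2.12 in \cite{Gar}. The Rokhlin property is known to be dual to approximate representability in great generality \cite{BSV}, but this does not produce a predual for a given action. We are not aware of earlier positive results for other groups, or of earlier counterexamples.

In this paper we settle the question for all compact groups. Write $G_0$ for the identity component of $G$.

\begin{thmintro} (See Corollary~\ref{cor:main}.)
For a second-countable compact group $G$, the following are equivalent:
\begin{enumerate}
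\item $G_0$ is a Lie group of dimension at most one, that is, $G_0$ is trivial or $\T$;
\item every Rokhlin action of $G$ on a unital $C^*$-algebra has the strong Rokhlin property;
\item every Rokhlin action of $G$ on a unital $C^*$-algebra is dual;
\item every Rokhlin action of $G$ on a unital, simple, separable, nuclear, stably finite $C^*$-algebra is dual.
\end{enumerate}
\end{thmintro}

Thus the conclusion of Gardella's theorem holds for all totally disconnected groups, and it fails for $\T^2$, for $\SU(2)$, and for solenoids.

Section~2 contains the positive half of Theorem~A. Its first step removes commutativity from Theorem~4.4 in \cite{Gar}:

\begin{thmintro} (See Theorem~\ref{thm:sj}.)
The translation action on $C(G)$ is equivariantly semiprojective if and only if $G$ is a Lie group with $\dim(G)\leq 1$.
\end{thmintro}

Beyond Lie groups, semiprojectivity is therefore unavailable. We use the Rokhlin property a second time instead, to pass from each Lie quotient of $G$ to the next.

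In Section~3 we construct the counterexamples. They are generalized inductive limits in the sense of Blackadar and Kirchberg \cite{BK}, obtained by inserting approximately multiplicative maps into a system modeled on \cite[Example~2.7]{Gar}. Three obstructions to duality occur. The first is tracial, and descends from Voiculescu's almost commuting unitaries \cite{Voi,Lor}. The second is divisibility in $K_1$. The third, needed for $\SU(2)$ and $\SO(3)$, is unstable, and we preserve it in a simple limit with Villadsen's Euler class technique \cite{Vil}.

In Section~4 we show, using the classification of embeddings in \cite{CGSTW,Gab}, that only the first two obstructions survive $\JS$-stability:

\begin{thmintro} (See Theorem~\ref{thm:Z} and Corollary~\ref{cor:Z}.)
Every Rokhlin action of $G$ on a unital, simple, separable, nuclear, $\JS$-stable $C^*$-algebra is dual if and only if $G_0$ is a Lie group of rank at most one, that is, one of $\{e\}$, $\T$, $\SU(2)$, $\SO(3)$. If $G_0$ is any Lie group, then every Rokhlin action of $G$ on a unital Kirchberg algebra is dual.
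\end{thmintro}

Throughout, $G$ is a second-countable compact group with identity $e$, and $H=G_0$. Actions are continuous, and $\Lt_g(f)(h)=f(g^{-1}h)$. Unless the context indicates otherwise, $C^*$-algebras are nonzero and unital, and homomorphisms are unital. We write ``ucp'' for ``unital completely positive'', and use the same symbol for a map and its matrix amplifications.

\section{Equivariant semiprojectivity and the strong Rokhlin property}

After recalling some definitions, we treat Lie groups of dimension at most one (Theorem~\ref{thm:sj}), and then all groups with $G_0$ trivial or $\T$ (Theorem~\ref{thm:lift}).

Given $\alpha\colon G\to\Aut(A)$, let $\ell^\I_\alpha(A)$ be the algebra of bounded sequences on which $G$ acts continuously, and let $A_{\I,\alpha}$ be its image in $A_\I=\ell^\I(A)/c_0(A)$.

\begin{df}
The action $\alpha$ has the \emph{Rokhlin property} if there is an equivariant homomorphism $w\colon C(G)\to A_{\I,\alpha}\cap A'$, called a \emph{Rokhlin map}. It has the \emph{strong Rokhlin property} if some Rokhlin map lifts to a sequence of equivariant homomorphisms $C(G)\to A$. It is \emph{dual} if it is conjugate to the dual action on a crossed product by a coaction of $G$ (for abelian $G$, by an action of $\widehat G$).
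\end{df}

By \cite[Theorem~3.3]{Qui}, \emph{$\alpha$ is dual if and only if there is an equivariant homomorphism $C(G)\to A$}. We only use duality in this form. Such a homomorphism is injective, since its kernel is translation invariant.

A $G$-algebra $C$ is \emph{equivariantly semiprojective} if every equivariant homomorphism $C\to B/\overline{\bigcup J_n}$, where $J_1\subseteq J_2\subseteq\cdots$ are invariant ideals in a $G$-algebra $B$, lifts equivariantly to some $B/J_n$. In this case, every equivariant homomorphism $C\to A_{\I,\alpha}$ lifts to a sequence of equivariant homomorphisms $C\to A$. Phillips proved that finite dimensional $G$-algebras are equivariantly semiprojective \cite[Theorem~2.6]{Phi}.

\begin{rem}\label{rem:open}
Let $K$ be an open subgroup of $G$, and let $p\in A$ be a nonzero projection fixed by $K$.
\begin{enumerate}
\item If $\alpha$ has a Rokhlin map $w$, then the action of $K$ on $pAp$ has the Rokhlin map $f\mapsto p\,w(f\circ\varrho)$, where $\varrho\colon G\to K$ is any $K$-equivariant map.
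\item If $\sum_{gK\in G/K}\alpha_g(p)=1$, then each $K$-equivariant homomorphism $\psi\colon C(K)\to pAp$ extends uniquely to a $G$-equivariant homomorphism $C(G)\to A$, namely
$f\mapsto\sum_{gK}\alpha_g\big(\psi(\Lt_{g^{-1}}(f)|_K)\big)$.
\end{enumerate}
\end{rem}

\begin{thm}\label{thm:sj}
$(C(G),\Lt)$ is equivariantly semiprojective if and only if $G$ is a Lie group with $\dim(G)\leq1$.
\end{thm}
\begin{proof}
Necessity is the first paragraph of the proof of \cite[Theorem~4.4]{Gar}, which does not use commutativity.

For sufficiency, let $\varphi\colon C(G)\to B/\overline{\bigcup J_n}$ be equivariant. By Phillips' theorem, its restriction to $C(G/H)$ lifts equivariantly to some $B/J_n$. If $H$ is trivial, we are done. Otherwise $H=\T$. Let $p\in B/J_n$ be the image of $1_H$, let $z\in C(H)\subseteq C(G)$ be the coordinate function, and write $\beta$ for the action on $B/J_n$. Lift $\varphi(z)$ to $x\in p(B/J_n)p$. Replacing $x$ by $\int_\T\zeta\beta_\zeta(x)\,d\zeta$, we may assume that $\beta_\zeta(x)=\zeta^{-1}x$ for $\zeta\in\T$. After increasing $n$, the element $x$ is invertible in the corner. Then $z\mapsto x(x^*x)^{-1/2}$ defines an $H$-equivariant lift of $\varphi|_{C(H)}$. Its extension from Remark~\ref{rem:open}(2) lifts $\varphi$.
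\end{proof}

\subsection{Groups that are not Lie groups}

\begin{lma}\label{lma:groups}
Suppose that $H$ is a Lie group. There are closed normal subgroups $N_1\supseteq N_2\supseteq\cdots$ of $G$, with trivial intersection, such that for every $k$:
\begin{enumerate}
\item $Q_k=G/N_k$ is a Lie group with identity component isomorphic to $H$, and $G\to Q_k$ has a continuous section;
\item $N_k$ is totally disconnected, and $HN_k\cong H\times N_k$ is open in $G$.
\end{enumerate}
\end{lma}
\begin{proof}
The Peter--Weyl theorem gives a decreasing sequence with trivial intersection and Lie quotients. Closed subgroups of $H$ satisfy the descending chain condition, so we may assume that $N_1\cap H=\{e\}$. Then $N_k$ is totally disconnected and commutes with $H$. A surjection of compact groups maps identity component onto identity component, so $H\to(Q_k)_0$ is an isomorphism. Hence $HN_k$ is open, and translates of the inverse isomorphism give a section over each of the finitely many components of $Q_k$.
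\end{proof}

\begin{thm}\label{thm:lift}
Suppose that $H$ is trivial or $\T$, and let $\alpha\colon G\to\Aut(A)$ have the Rokhlin property. Then every equivariant homomorphism $\Phi\colon C(G)\to A_{\I,\alpha}$ lifts to a sequence of equivariant homomorphisms $C(G)\to A$. In particular, $\alpha$ has the strong Rokhlin property and is dual.
\end{thm}
\begin{proof}
Use the notation of Lemma~\ref{lma:groups}, and regard $C(Q_k)$ as a subalgebra of $C(G)$. It is equivariantly semiprojective as a $Q_k$-algebra by Theorem~\ref{thm:sj}, hence also as a $G$-algebra (pass to $N_k$-fixed points). Choose increasing finite sets $S_k\subseteq C(Q_k)$ whose union meets every $C(Q_k)$ in a dense subset.

\emph{Claim: every equivariant homomorphism $\varphi\colon C(Q_k)\to A$ can be approximated arbitrarily well on $S_k$ by equivariant homomorphisms $C(G)\to A$.}

A Rokhlin map $w$ commutes with $\varphi$, so together they define a homomorphism $\varphi\times w\colon C(Q_k\times G)\to A_{\I,\alpha}$, equivariant for the diagonal action. Let $s\colon Q_k\to G$ be a continuous section, and set
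\[T\colon Q_k\times G\to G,\qquad T(q,g)=g\,s(g^{-1}q).\]
Then $T$ is equivariant and $T(q,g)N_k=q$. So $f\mapsto(\varphi\times w)(f\circ T)$ is an equivariant homomorphism $C(G)\to A_{\I,\alpha}$ which extends $\varphi$. Lifting its restriction to $C(Q_{k+1})$, we get equivariant homomorphisms $C(Q_{k+1})\to A$ which converge to $\varphi$ pointwise on $C(Q_k)$.

Given $\ep>0$, iteration yields equivariant homomorphisms $\varphi_m\colon C(Q_m)\to A$, for $m\geq k$, with $\varphi_k=\varphi$ and $\|\varphi_{m+1}(f)-\varphi_m(f)\|<2^{-m}\ep$ for $f\in S_m$. They converge pointwise on $\bigcup_mC(Q_m)$. The limit extends to an equivariant homomorphism on $C(G)$, within $\ep$ of $\varphi$ on $S_k$. This proves the claim.

Now fix a representing sequence $(\Phi_n(f))_n$ for each $\Phi(f)$. Lift $\Phi|_{C(Q_k)}$ and apply the claim to each term. We obtain equivariant homomorphisms $\psi_{k,n}\colon C(G)\to A$ such that, for each $k$, we have $\|\psi_{k,n}(f)-\Phi_n(f)\|<1/k$ for all $f\in S_k$ and all large $n$. If $k(n)\to\I$ slowly enough, then $(\psi_{k(n),n})_n$ lifts $\Phi$.
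\end{proof}

\section{Rokhlin actions that are not dual}

We first give a construction of Rokhlin actions on simple algebras, and then choose its input according to $H$. Here is the idea. An equivariant homomorphism from $C(G)$ into the limit would be visible, approximately, at some finite stage. The next connecting map convolves it with an approximate representation of $C(H)$ carrying a nonzero index. The later connecting maps are designed so that this index cannot be cancelled.

\subsection{The construction}
The input is a sequence of ucp maps
\[\varphi_j\colon C(H)\to C(\T,M_{k_j})\]
which is \emph{asymptotically multiplicative}: $\|\varphi_j(ff')-\varphi_j(f)\varphi_j(f')\|\to0$ for all $f,f'$. During the construction we pass to a subsequence, which we relabel as $(\varphi_n)_n$.

We define compact connected manifolds $X_n$ with base points $o_n$, and Hermitian vector bundles $E_n$ of rank $r_n$ over $X_n$. Let $B_n$ be the algebra of sections of $\mathrm{End}(E_n)$, and give $A_n=C(G)\otimes B_n$ the action $\Lt\otimes\id$. We write elements of $A_n$ as $a(g,x)$, and set $\bar a(x)=\int_Ga(g,x)\,dg$. We also define equivariant ucp maps $\theta_n\colon A_n\to A_{n+1}$, and write $\theta_{m,n}\colon A_n\to A_m$ for their compositions.

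Fix a dense sequence $(f_i)_i$ in $C(G)$. As soon as $A_k$ is defined, fix a dense sequence in it whose positive terms are dense in the positive cone. Start with $X_1$ a point and $r_1=1$. At stage $n$, let $F_n\subseteq A_n$ be a finite set containing $\theta_{n-1}(F_{n-1})$, the elements $f_1\otimes1,\ldots,f_n\otimes1$, and the images of the first $n$ terms of the sequences fixed in $A_1,\ldots,A_n$. Choose nonempty finite sets $S_n\subseteq G$ and $T_n\subseteq X_n$, and a probability measure $\mu_n$ on $S_n$, such that
\begin{equation}\label{eq:sample}
\sup_{g,x}\Big\|\sum_{s\in S_n}\mu_n(s)a(gs,x)-\bar a(x)\Big\|\leq2^{-n},\qquad
\max_{x\in T_n}\|\bar a(x)\|\geq\|\bar a\|-2^{-n}
\end{equation}
for $a\in F_n$. Identify the fibers of $E_n$ over $T_n\cup\{o_n\}$ with $\C^{r_n}$. For $a\in A_n$ and $g\in G$, define $a_g\in C(H,M_{r_n})$ by $a_g(h)=a(gh,o_n)$. The set $\{a_g\colon a\in F_n,\ g\in G\}$ is compact, so we can choose $\varphi_n$ so far out in the given sequence that it is multiplicative within $2^{-n}$ on this set. Put
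\[t_n=k_n+|S_n||T_n|,\qquad l_n=2^nr_nt_n,\qquad m_n=(t_n+l_n)r_n,\qquad r_{n+1}=r_n+m_n,\]
and define $\lambda_n\colon A_n\to C(G\times\T,M_{m_n})$ by
\[\lambda_n(a)(g,z)=\varphi_n(a_g)(z)\ \oplus\bigoplus_{s\in S_n,\,x\in T_n}a(gs,x)\ \oplus\ a(g,o_n)^{\oplus l_n}.\]
We call $\varphi_n(a_g)$ the \emph{first block}. Let $P_n$ be the complex projective space of complex dimension $nr_{n+1}^2$, with a base point, and let $L_n$ be its tautological line bundle. Set
\[X_{n+1}=X_n\times\T\times P_n,\qquad E_{n+1}=E_n\oplus L_n^{\oplus m_n},\]
with the product base point and with pullbacks understood. Since $\mathrm{End}(L_n^{\oplus m_n})$ is canonically trivial, we may define
\[\theta_n(a)(g,x,z,\pi)=a(g,x)\oplus\lambda_n(a)(g,z).\]
This map is equivariant and ucp, and it is multiplicative within $2^{-n}$ on $F_n$. It restricts to a homomorphism $B_n\to B_{n+1}$. It has an equivariant ucp left inverse: evaluate at the base point of $\T\times P_n$ and compress to $E_n$.

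Let $\theta_{\I,n}\colon A_n\to\prod_mA_m/\bigoplus_mA_m$ be the induced complete isometry. Telescoping gives
\begin{equation}\label{eq:mult}
\|\theta_{\I,n}(ab)-\theta_{\I,n}(a)\theta_{\I,n}(b)\|\leq2^{1-n}\qquad(a,b\in F_n).
\end{equation}
Hence $A=\overline{\bigcup_n\theta_{\I,n}(A_n)}$ is a separable $C^*$-algebra, and it carries a continuous action $\alpha$ of $G$. The left inverses define equivariant ucp maps $\kappa_n\colon A\to A_n$ with $\kappa_m\circ\theta_{\I,n}=\theta_{m,n}$ for $m\geq n$. By density, for every $a\in A$ we have $\theta_{\I,n}(\kappa_n(a))\to a$, and $(\kappa_n(a))_n$ represents $a$. In particular, $(\kappa_n)_n$ is asymptotically multiplicative.

\begin{prop}\label{prop:model}
$A$ is simple, nuclear and stably finite, and $\alpha$ has the Rokhlin property.
\end{prop}
\begin{proof}
Nuclearity follows from $\theta_{\I,n}\circ\kappa_n\to\id_A$, and stable finiteness is inherited from $\prod A_m/\bigoplus A_m$. The maps $f\mapsto\theta_{\I,n}(f\otimes1)$ are equivariant and ucp. By \eqref{eq:mult}, they are asymptotically multiplicative and asymptotically central, so they define a Rokhlin map.

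Let $a\in A$ be positive and nonzero, and set $\ep=\frac15\|\int_G\alpha_g(a)\,dg\|>0$. Choose $n$ with $2^{-n}<\ep$ and a positive $b\in F_n$ with $\|a-\theta_{\I,n}(b)\|<\ep$. Then $\|\bar b\|>4\ep$. By \eqref{eq:sample}, there are $x\in T_n$ and a unit vector $\xi\in\C^{r_n}$ such that
\[\sum_{s\in S_n}\mu_n(s)\langle b(gs,x)\xi,\xi\rangle\geq2\ep\qquad(g\in G).\]
The copy of $\xi$ in the block indexed by $(s,x)$ determines a rank one projection $p_s\in B_{n+1}$, and $p_s\theta_n(b)p_s=\langle b(gs,x)\xi,\xi\rangle p_s$ as a function of $g$. Since $p_s$ is full, there are finitely many $v_{s,i}\in p_sB_{n+1}$ with $\sum_iv_{s,i}^*v_{s,i}=\mu_n(s)1$. Thus
\[\sum_{s,i}v_{s,i}^*v_{s,i}=1\quad\text{and}\quad\sum_{s,i}v_{s,i}^*\theta_n(b)v_{s,i}\geq2\ep.\]
As $B_{n+1}$ lies in the multiplicative domain of $\theta_{\I,n+1}$, the images $\tilde v_{s,i}\in A$ satisfy $\sum\tilde v_{s,i}^*a\tilde v_{s,i}\geq\ep$. So $a$ is full.
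\end{proof}

\subsection{Three obstructions}
Let $D$ be $\C$ or the Jiang--Su algebra $\JS$. If $a\in M_k(D)$ is self-adjoint and $\|a^2-a\|<1/4$, let $\rk(a)\in K_0(D)=\Z$ be the class of its spectral projection for $(1/2,\I)$. This is the unnormalized trace of that projection.

\begin{lma}\label{lma:DL}
Let $X$ be a connected finite CW-complex, and let $p,q\in M_d(C(X))$ be projections of equal rank such that $[p]-[q]$ has infinite order. Then there is an asymptotically multiplicative sequence of ucp maps $\omega_j\colon C(X)\to M_{k_j}$ with $\rk\omega_j(p)\neq\rk\omega_j(q)$ for all $j$.
\end{lma}
\begin{proof}
Fix $x_0\in X$. Some homomorphism $K_0(C_0(X\setminus\{x_0\}))\to\Z$ is nonzero on $[p]-[q]$, and by the UCT it comes from $KK(C_0(X\setminus\{x_0\}),\C)$. Dadarlat and Loring \cite{DL1} showed that every class in this group is induced by an asymptotic morphism from $C_0(X\setminus\{x_0\})$ to the compact operators. Evaluate it along a sequence tending to infinity, cut down by sufficiently large finite rank projections, and unitize. This gives a homomorphism $C(X)\to\prod M_{k_j}/\bigoplus M_{k_j}$. Take a ucp lift by the Choi--Effros theorem, and discard finitely many terms.
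\end{proof}

A \emph{solenoid} is the dual of a noncyclic subgroup of $\Q$. The group $H$ is an inverse limit of connected compact Lie groups under surjections. Those of rank at most one are $\{e\}$, $\T$, $\SU(2)$ and $\SO(3)$, and a sequence of surjections among these groups stabilizes unless it eventually consists of circles. So if $H$ is neither trivial nor $\T$, one of the following holds:
\begin{enumerate}
\item[(I)] $H$ has a Lie quotient of rank at least two;
\item[(II)] $H$ is a solenoid;
\item[(III)] $H$ is $\SU(2)$ or $\SO(3)$.
\end{enumerate}

\begin{thm}\label{thm:notdual}
In each of these cases, the input can be chosen so that $\alpha$ is not dual. In cases (I) and (II), it can be chosen so that $\alpha\otimes\id_\JS$ is not dual.
\end{thm}
\begin{proof}
Let $D=\JS$ in cases (I) and (II), and $D=\C$ in case (III). It suffices to arrange that $\alpha\otimes\id_D$ is not dual. We first record, for an arbitrary input, some consequences of its being dual.

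The quotient map onto the totally disconnected group $G/H$ has a continuous section \cite[Theorem~8]{Mos}, so there is a continuous $H$-equivariant map $G\to H$. Thus there is an $H$-equivariant homomorphism $\psi\colon C(H)\to A\otimes D$. Omitting $\id_D$ from the notation, set $\psi_n=\kappa_n\circ\psi$. These maps are $H$-equivariant, ucp and asymptotically multiplicative, and
\begin{equation}\label{eq:coh}
\lim_{n\to\I}\ \sup_{m\geq n}\|\psi_m(f)-\theta_{m,n}(\psi_n(f))\|=0\qquad(f\in C(H)).
\end{equation}
Define $y_n\colon C(H)\to M_{r_n}(D)$ by $y_n(f)=\psi_n(f)(e,o_n)$. By equivariance, $\psi_n(f)(h,o_n)=y_n(\Lt_{h^{-1}}(f))$ for $h\in H$. With $\Delta f(h,h')=f(hh')$, it follows that
\begin{equation}\label{eq:conv}
\text{the first block of $\lambda_n(\psi_n(f))$ at $g=e$ is }(\varphi_n\otimes y_n)(\Delta f).
\end{equation}

\vspace{0.2cm}

\emph{Case (I).} Let $L$ be a Lie quotient of $H$ of rank at least two. By Hopf's theorem, $H^*(L;\Q)$ is an exterior algebra on $\operatorname{rank}(L)$ primitive classes of odd degree. Using the Chern character, and taking multiples to remove torsion, we find $a_1,a_2\in K^1(L)$ with $\Delta_*a_i=a_i\times1+1\times a_i$ such that $b=a_1a_2$ has infinite order. Then
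\begin{equation}\label{eq:coprod}
\Delta_*b=b\times1+1\times b+a_1\times a_2-a_2\times a_1.
\end{equation}
Write $b=[p]-[q]$, with projections $p,q\in M_d(C(L))\subseteq M_d(C(H))$ of equal rank.

The class $b$ still has infinite order on every larger Lie quotient $L'$ of $H$. Indeed, $L'\to L$ restricts to a finite covering on a closed connected subgroup, so it is injective on rational cohomology. Apply Lemma~\ref{lma:DL} to an exhausting sequence of such $L'$, compose with the conditional expectations $C(H)\to C(L')$, and take a diagonal sequence. This gives an input $\varphi_j\colon C(H)\to M_{k_j}\subseteq C(\T,M_{k_j})$ with
\[c_j=\rk\varphi_j(p)-\rk\varphi_j(q)\neq0\quad\text{for all }j.\]

Suppose that $\psi$ exists. For large $n$, the integer
\[\beta_n(g)=\rk\psi_n(p)(g,x)-\rk\psi_n(q)(g,x)\]
is defined for all $g\in G$, is independent of $x\in X_n$, and satisfies $|\beta_n(g)|\leq dr_n$. The two matrices have the same trace, because $\sum_ip_{ii}=\sum_iq_{ii}$, and their distances to their spectral projections tend to zero. Hence $\beta_n(g)/r_n\to0$.

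Let $\gamma_n(g)$ be the corresponding difference of ranks for the first blocks of $\lambda_n(\psi_n(p))$ and $\lambda_n(\psi_n(q))$, so that $|\gamma_n(g)|\leq dk_nr_n$. By \eqref{eq:coh}, for large $n$ and all $g$,
\begin{equation}\label{eq:rec}
\beta_{n+1}(g)=(1+l_n)\beta_n(g)+|T_n|\sum_{s\in S_n}\beta_n(gs)+\gamma_n(g).
\end{equation}
Since $r_{n+1}=(1+l_n+t_n)r_n$, we get
\[\Big|\frac{\beta_{n+1}(g)}{r_{n+1}}-\frac{\beta_n(g)}{r_n}\Big|\leq\frac{2dt_nr_n}{r_{n+1}}\leq\frac{2d}{2^nr_n}.\]
Summing from $n$ to infinity gives $|\beta_n(g)|\leq4d\,2^{-n}$. Thus $\beta_n$ vanishes identically for large $n$, and by \eqref{eq:rec} so does $\gamma_n$.

On the other hand, $(\varphi_n)_n$ defines a homomorphism from $C(H)$ to $M=\prod M_{k_n}/\bigoplus M_{k_n}$, and $K_1(M)=0$. The homomorphism defined by $(\varphi_n\otimes y_n)_n$ factors through $M\otimes C(H)$, so it annihilates the last two terms of \eqref{eq:coprod}. By \eqref{eq:conv}, for large $n$ we have
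\[\gamma_n(e)=c_nr_n+k_n\beta_n(e)=c_nr_n\neq0.\]
This is a contradiction.

\vspace{0.2cm}

\emph{Case (II).} Write $\widehat H$ as an increasing union of infinite cyclic groups with generators $\chi_j$. There are a character $\chi$ and positive integers $q_j\to\I$ with $\chi=\chi_j^{q_j}$. Let $\varphi_j$ be the canonical conditional expectation from $C(H)=C^*(\widehat H)$ onto $C^*(\chi_j)\cong C(\T)$. Then $\varphi_j(\chi)=z^{q_j}$.

Suppose that $\psi$ exists. For $m>n$, let $C_n\subseteq G\times X_m$ be the circle through $(e,o_m)$ along the factor $\T$ introduced at stage $n$. An invertible element $a\in A_m\otimes\JS$ restricts on $C_n$ to a class $W_n(a)\in K_1(C(\T)\otimes\JS)=\Z$.

Fix $n$ so large that, for all $m\geq n$, the elements $\psi_{m+1}(\chi)$ and $\theta_m(\psi_m(\chi))$ are homotopic invertibles. By \eqref{eq:conv}, the only block of $\theta_n(\psi_n(\chi))$ which varies along $C_n$ is $z^{q_n}y_n(\chi)$. Hence $W_n(\psi_{n+1}(\chi))=q_nr_n$. For $m>n$, the values of $\lambda_m$ are constant along $C_n$, so induction gives $W_n(\psi_m(\chi))=q_nr_n$ for all $m>n$. For fixed $j$ we have $\|\psi_m(\chi)-\psi_m(\chi_j)^{q_j}\|\to0$. So every $q_j$ divides $q_nr_n$, which is impossible.

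\vspace{0.2cm}

\emph{Case (III).} Let $\sigma\colon H\to\SU(d)$ be the defining representation, regarded as a unitary in $M_d(C(H))$, and let $\iota\colon\SU(2)\to H$ be the universal covering. In $K^1(\SU(2))\cong\Z$, the class of $\sigma\circ\iota$ is a nonzero multiple of the class of the identity map. (The multiple is the Dynkin index, here $1$ or $4$.) Let $p\in M_2(C(S^2))$ be the Bott projection, let $q=\mathrm{diag}(1,0)$, and take $\omega_j$ as in Lemma~\ref{lma:DL}. Define $V\colon\T\times S^2\to\SU(2)$ by
\[V(z,\cdot)=(zp+1-p)(z^{-1}q+1-q),\]
and set $\varphi_j(f)=(\id_{C(\T)}\otimes\omega_j)(f\circ\iota\circ V)$. For large $j$, the determinant of $(\id\otimes\omega_j)(V)$ has winding number $\rk\omega_j(p)-\rk\omega_j(q)$. So for large $j$, the winding number $c_j$ of $\det\varphi_j(\sigma)$ is nonzero.

Suppose that $\psi$ exists. Since $\sigma$ is a representation, in leg notation we have $(\varphi_n\otimes y_n)(\Delta\sigma)=\varphi_n(\sigma)_{12}\,y_n(\sigma)_{13}$. Using \eqref{eq:coh} and \eqref{eq:conv}, and with $C_n$ as in case (II), fix $n\geq2d^2$ such that:
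\begin{enumerate}
\item[(a)] $\psi_{n+1}(\sigma)$ has an inverse of norm less than $2$, and its determinant has winding number $c_nr_n\neq0$ along $C_n$;
\item[(b)] $\|\psi_m(\sigma)-\theta_{m,n+1}(\psi_{n+1}(\sigma))\|<1/2$ for all $m>n+1$.
\end{enumerate}
Set $r=r_{n+1}$. For $m>n+1$, consider
\[Y_m=C_n\times P_{n+1}\times\cdots\times P_{m-1}\subseteq G\times X_m,\]
with the remaining coordinates at their base points. Over $Y_m$, the bundle $E_m$ is $\C^r\oplus\bigoplus_{j=n+1}^{m-1}L_j^{\oplus m_j}$. Let $R_m\colon C(H)\to C(Y_m,M_r)$ be the compression of $\psi_m$ to $\C^r$. By (a) and (b), the function $\det R_m(\sigma)$ vanishes nowhere, and its class $c\in H^1(Y_m;\Z)$ is a nonzero multiple of the class of the circle.

Let $b_1,\ldots,b_{2d^2}$ be the real and imaginary parts of the entries of $\sigma$; they generate $C(H)$. The off-diagonal corners of $\psi_m(b_1),\ldots,\psi_m(b_{2d^2})$, from $\C^r$ to its complement, together form a section $\eta$ of the bundle
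\[\bigoplus_{j=n+1}^{m-1}L_j^{\oplus 2d^2rm_j}\]
over $Y_m$. The Euler class of this bundle is $c'=\prod_jc_1(L_j)^{2d^2rm_j}$. Since $2d^2rm_j\leq jr_{j+1}^2=\dim_\C P_j$, the K\"unneth formula gives $c\smile c'\neq0$.

Now $c$ vanishes on the open set where $\det R_m(\sigma)\notin(-\I,0]$, and $c'$ vanishes on the open set where $\eta\neq0$. As $c\smile c'\neq0$, these two sets do not cover $Y_m$. Choose $\zeta_m$ outside both, and set $\rho_m=R_m(\cdot)(\zeta_m)\colon C(H)\to M_r$. Then $\det\rho_m(\sigma)<0$, and since $\eta(\zeta_m)=0$,
\[\|\rho_m(b_i^2)-\rho_m(b_i)^2\|\leq\|\psi_m(b_i^2)-\psi_m(b_i)^2\|\longrightarrow0\qquad(m\to\I).\]
The size $r$ does not depend on $m$, so the ucp maps $\rho_m$ have a cluster point $\rho$, and $\det\rho(\sigma)\leq0$. The multiplicative domain of $\rho$ contains every $b_i$. Thus $\rho$ is a homomorphism, hence unitarily equivalent to a direct sum of point evaluations. This forces $\det\rho(\sigma)=1$, a contradiction.
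\end{proof}

\begin{cor}\label{cor:main}
Conditions (1)--(4) of Theorem~A are equivalent.
\end{cor}
\begin{proof}
Theorem~\ref{thm:lift} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3)$\Rightarrow$(4) are clear. Proposition~\ref{prop:model} and Theorem~\ref{thm:notdual} give (4)$\Rightarrow$(1).
\end{proof}

\section{\texorpdfstring{$\JS$}{Z}-stability and duality}

The example in case (III) uses rapid dimension growth. In this section we show that no simple, separable, nuclear, $\JS$-stable example exists for these groups. The plan is to build an equivariant map between invariants, to realize it by an embedding of $C(G)$, and to correct that embedding using the Rokhlin property.

We write $\uK$ for total $K$-theory, and $\Ka(B)$ for the quotient of the stable unitary group of $B$ by the closure of its commutator subgroup. The class of $v$ in $\Ka(B)$ is denoted by $\cl v$. Let $\Lambda_B$ be the closure of the image of $K_0(B)$ in $\Aff T(B)$. Thomsen \cite{Tho} constructed a natural exact sequence
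\begin{equation}\label{eq:Th}
0\to\Aff T(B)/\Lambda_B\to\Ka(B)\to K_1(B)\to0.
\end{equation}
We use the following known results.

\begin{thm}\label{thm:class}
Let $X$ be compact and metrizable, and let $A$ be simple, separable, nuclear and $\JS$-stable.
\begin{enumerate}
\item (\cite[Theorem~B]{CGSTW}.) Let a map $\uK(C(X))\to\uK(A)$ be given which respects the group structure, the Bockstein operations and the unit. If $T(A)\neq\emptyset$, assume that $K_1(C(X))$ is torsion-free, and let there also be given a continuous affine map from $T(A)$ to the faithful traces on $C(X)$, and a homomorphism $\Ka(C(X))\to\Ka(A)$, all compatible with the pairing and with \eqref{eq:Th}. Then some embedding $C(X)\to A$ induces these data.
\item (\cite[Theorem~1.1]{CGSTW}.) If $T(A)\neq\emptyset$, then two full homomorphisms $C(X)\to A_\I$ which agree on $\uK$, on traces and on $\Ka$ are unitarily equivalent.
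\item (\cite[Theorem~8.10]{Gab} and \cite{DL2}.) Two full homomorphisms from $C(X)$ to a separable $\mathcal O_\I$-stable algebra which agree on $\uK$ are approximately unitarily equivalent.
\end{enumerate}
\end{thm}

For a $G$-algebra $(B,\beta)$ and a homomorphism $y\colon C(G)\to B$, define homomorphisms $y^\sharp,y^\flat\colon C(G)\to C(G,B)$ by
\[y^\sharp(f)(g)=\beta_g(y(\Lt_{g^{-1}}(f))),\qquad y^\flat(f)(g)=y(f).\]
Then $y^\sharp$ is equivariant for $\Lt\otimes\beta$, and $y$ is equivariant exactly when $y^\sharp=y^\flat$. We have $y^\sharp=\Theta\circ(\id\otimes y)\circ\Delta$, where $\Theta(a)(g)=\beta_g(a(g))$. So both operations make sense for classes in $KK(C(G),B)$. They are natural for equivariant, not necessarily unital, homomorphisms of $B$.

A Rokhlin map $w$ for $\alpha\colon G\to\Aut(A)$ gives a homomorphism
\[R\colon C(G,A)\to A_{\I,\alpha},\qquad R(f\otimes a)=w(f)a,\]
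which is equivariant for $\Lt\otimes\alpha$. The next lemma is an instance of the usual intertwining argument for Rokhlin actions; compare \cite{Izu} and \cite[Section~5]{BSV}.

\begin{lma}\label{lma:inter}
Let $\alpha$ have the Rokhlin property. Suppose that $y_n\colon C(G)\to A$ are mutually unitarily equivalent homomorphisms such that $d_n(f)=\|y_n^\sharp(f)-y_n^\flat(f)\|\to0$ for all $f$. Then $\alpha$ is dual.
\end{lma}
\begin{proof}
Let $(f_i)_i$ be dense in $C(G)$. We may assume that $d_n(f_i)<2^{-n}$ for $i\leq n$. Write $y_n=\Ad(s)\circ y_{n+1}$ and set $\tilde s(g)=\alpha_g(s)$. Then $\tilde s$ is an invariant unitary in $C(G,A)$, and $y_n^\sharp=\Ad(\tilde s)\circ y_{n+1}^\sharp$. Therefore
\[\|\Ad(R(\tilde s))(y_{n+1}(f_i))-y_n(f_i)\|\leq d_n(f_i)+d_{n+1}(f_i)<2^{1-n}\qquad(i\leq n).\]
The invariant unitary $R(\tilde s)$ is represented by unitaries in $A^\alpha$, so some unitary $s_n\in A^\alpha$ also achieves the bound $2^{1-n}$. The maps $\Ad(s_1\cdots s_{n-1})\circ y_n$ then converge pointwise. Conjugation by an invariant unitary does not change $d_n$, so the limit is equivariant.
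\end{proof}

In the next two lemmas, $G=H\times N$ with $H$ a connected Lie group and $N$ totally disconnected, and $\alpha$ is a Rokhlin action on a separable algebra $A$.

\begin{lma}\label{lma:pinch}
For every finite set $F\subseteq A^N$ and $\ep>0$, there are an $N$-equivariant homomorphism $\nu\colon C(N)\to A^H$ and an $H$-equivariant ucp map $E\colon A^N\to A^N\cap\nu(C(N))'$ with $\|E(a)-a\|\leq\ep$ for $a\in F$.
\end{lma}
\begin{proof}
Let $N=V_0\supseteq V_1\supseteq\cdots$ be open normal subgroups with trivial intersection. We choose projections $1=p_0\geq p_1\geq\cdots$ such that $p_k$ is fixed by $H\times V_k$ and $p_k=\sum_{t\in V_k/V_{k+1}}\alpha_t(p_{k+1})$, and we set
\[E_k(a)=\sum_{t\in N/V_k}\alpha_t(p_kap_k)\qquad(a\in A^N).\]
Given $p_k$, the action of $H\times V_k$ on $p_kAp_k$ has a Rokhlin map by Remark~\ref{rem:open}(1). Lift its restriction to $C(V_k/V_{k+1})$ by Phillips' theorem. This produces $p_{k+1}$ whose $V_k$-translates commute as nearly as we wish with finitely many elements $p_kap_k$. So we can arrange that $\|E_{k+1}(a)-E_k(a)\|<2^{-k-1}\ep$ for $a\in F$ and for the first $k$ terms of a dense sequence in $A^N$. Now let $E$ be the pointwise limit of the $E_k$, and define $\nu(1_{tV_k})=\alpha_t(p_k)$.
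\end{proof}

\begin{lma}\label{lma:KK}
Let $\sigma\colon H\to\mathrm U(d)$ be a representation. There are a separable $H$-algebra $(D,\delta)$, a $G$-equivariant homomorphism $j\colon D\otimes C(N)\to A$, a class $\kappa\in KK(C(H),D)$, and a unitary $u\in M_d(D)$ such that
\[\kappa^\sharp=\kappa^\flat,\qquad\kappa_*[1]=[1],\qquad\kappa_*[\sigma]=[u],\qquad\delta_h(u)=\sigma(h)^{-1}u\quad(h\in H).\]
\end{lma}
\begin{proof}
Restrict a Rokhlin map to $C(H)=C(G/N)$, take a ucp lift, and average it over $G$. We get asymptotically multiplicative equivariant ucp maps $w_n\colon C(H)\to A^N$. By Lemma~\ref{lma:pinch}, after a perturbation tending pointwise to zero, $w_n$ takes values in $D_n=A^N\cap\nu_n(C(N))'$ for some equivariant homomorphism $\nu_n\colon C(N)\to A^H$.

Let $C_k\subseteq\prod_{n\geq k}D_n$ consist of the sequences $(a_n)$ with $\|a_n-w_n(f)\|\to0$ for some $f\in C(H)$. These are separable $H$-algebras, and their direct limit under truncation is $C(H)$. For large $k$, the element $(w_n(\sigma))_{n\geq k}$ is invertible. Its polar part $u$ lifts $\sigma$ and satisfies the fourth identity.

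Since $C(H)$ satisfies the UCT and has finitely generated $K$-theory, $KK(C(H),\cdot)$ preserves sequential direct limits \cite{RS}. So $[\id_{C(H)}]$ lifts to some $\kappa\in KK(C(H),C_k)$. The first three identities hold in the limit, hence after increasing $k$. Finally, push $\kappa$ and $u$ forward to $D=D_k$, and set $j(a\otimes f)=a\nu_k(f)$.
\end{proof}

\begin{thm}\label{thm:Z}
Suppose that $H=G_0$ is a Lie group, and let $\alpha$ be a Rokhlin action of $G$ on a simple, separable, nuclear, $\JS$-stable $C^*$-algebra $A$. If $H$ has rank at most one, or if $A$ is purely infinite, then $\alpha$ is dual.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:lift}, we may assume that $H$ is nontrivial. Let $K=H\times N$ be an open subgroup as in Lemma~\ref{lma:groups}. Lifting a Rokhlin map on $C(G/K)$ gives a $K$-fixed projection $p$ with $\sum_{gK}\alpha_g(p)=1$. The hypotheses pass to $pAp$, so by Remark~\ref{rem:open} we may assume that $G=H\times N$.

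Recall that $A$ either has a trace or is purely infinite. In the first case $H$ is $\T$, $\SU(2)$ or $\SO(3)$, and we let $\sigma$ be the defining representation. In the second case $\sigma$ is arbitrary, and all references to traces and to $\Ka$ below are to be ignored.

Take $D,j,\kappa,u$ from Lemma~\ref{lma:KK}. For a clopen set $O\subseteq N$, define nonunital homomorphisms $j_O\colon D\to A$ and $\iota_O\colon C(H)\to C(G)$ by $j_O(a)=j(a\otimes1_O)$ and $\iota_O(f)=f\otimes1_O$. For a unitary matrix $v$ over $D$, write $v_O=j_O(v)+1-j_O(1)$, and similarly over $C(H)$.

\vspace{0.2cm}

\emph{Step 1: choosing an embedding.}
In the tracial case, $K_0(C(H))$ is the sum of $\Z[1]$ and a finite group, $K_1(C(H))\cong\Z$, and $[\sigma]$ is $m$ times a generator for some $m\neq0$. The first group in \eqref{eq:Th} is divisible. So there are unitary matrices $U$ over $C(H)$ and $v$ over $D$ such that $[U]$ is this generator and
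\[[v]=\kappa_*[U],\qquad\cl\sigma=m\cl U,\qquad\cl u=m\cl v.\]
Let $P\colon C(G)\to A$ be the faithful equivariant ucp map $P(f)=j\big(1\otimes\int_Hf(h,\cdot)\,dh\big)$. We claim that there is an embedding $y\colon C(G)\to A$ with
\begin{equation}\label{eq:inv}
[y\circ\iota_O]=[j_O]\circ\kappa,\qquad\tau\circ y=\tau\circ P,\qquad\cl{y(U_O)}=\cl{v_O}
\end{equation}
for all $O$ and all $\tau\in T(A)$.

Indeed, $\uK(C(G))=C(N,\uK(C(H)))$, and $[j_O]\circ\kappa$ is additive in $O$. So the first formula defines a unit preserving map on $\uK$. It is compatible with the second, since the classes $[1\otimes 1_O]$ generate $K_0(C(G))$ modulo torsion. The group $K_1(C(G))\cong C(N,\Z)$ is torsion-free, and $1_O\mapsto\cl{U_O}$ splits \eqref{eq:Th}. So the second and third formulas define a compatible map on $\Ka$. Theorem~\ref{thm:class}(1) now gives $y$. The first formula holds in $KK(C(H),A)$, whose elements are determined by total $K$-theory because $K_*(C(H))$ is finitely generated \cite{DL2}.

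\vspace{0.2cm}

\emph{Step 2: $y^\sharp$ and $y^\flat$ have the same invariants.}
They agree on traces because $P$ is equivariant.

Since $\uK(C(G,A))=C(N,\uK(C(H,A)))$, agreement on $\uK$ can be checked after composing with $\iota_O$ and restricting to $H\times\{t\}$, for $t\in N$. The two maps then become $(\alpha_t\circ y\circ\iota_{t^{-1}O})^\sharp$ and $(y\circ\iota_O)^\flat$. As $\alpha_t\circ j_{t^{-1}O}=j_O$, their classes are $([j_O]\circ\kappa)^\sharp$ and $([j_O]\circ\kappa)^\flat$. These are equal, because $j_O$ is $H$-equivariant and $\kappa^\sharp=\kappa^\flat$.

It remains to show that $\xi=\cl{y^\sharp(U_O)}-\cl{y^\flat(U_O)}$ is zero. By \eqref{eq:inv}, we have $\cl{y(\sigma_{O'})}=\cl{u_{O'}}$ for every clopen set $O'$. With $q_t=y(1\otimes1_{t^{-1}O})$, which is locally constant in $t$,
\[\Theta^{-1}(y^\sharp(\sigma_O))(h,t)=\big(\sigma(h)\otimes q_t+1-q_t\big)\,y(\sigma_{t^{-1}O}).\]
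The class of the first factor in $\Ka$ depends only on the $K_0$-classes $[q_t]=[j_{t^{-1}O}(1)]$. Hence this unitary has the same class as
\[(h,t)\mapsto(\sigma(h)u)_{t^{-1}O}=\alpha_{(h,t)}^{-1}(u_O).\]
Applying $\Theta$ gives $\cl{y^\sharp(\sigma_O)}=\cl{1\otimes u_O}=\cl{y^\flat(\sigma_O)}$, that is, $m\xi=0$.

Set $B=C(N,A)$. We know that $\xi$ vanishes in $K_1$. Since $H$ is connected, \eqref{eq:Th} places $\xi$ in $C(H,\Aff T(B))/\Lambda_B$, where $\Lambda_B$ consists of constant functions. As $m\xi=0$, it is represented by a constant function. Its value at $e\in H$ is zero in $\Ka(B)$, because $\alpha_t(v_{t^{-1}O})=v_O$. So $\xi=0$.

\vspace{0.2cm}

\emph{Step 3: making the embedding equivariant.}
Both $y^\sharp$ and $y^\flat$ are full, since they are injective at each point of $G$ and $A$ is simple. We claim that $R\circ y^\sharp$ and $R\circ y^\flat=y$ are unitarily equivalent in $A_\I$. If $A$ has a trace, this is Theorem~\ref{thm:class}(2). Otherwise $C(G,A)$ is $\mathcal O_\I$-stable, and it follows from Theorem~\ref{thm:class}(3) and a diagonal argument.

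Thus the equivariant homomorphism $R\circ y^\sharp\colon C(G)\to A_{\I,\alpha}$ is represented by unitary conjugates $y_n$ of $y$. For each $f$, the functions
\[g\mapsto\|y_n(\Lt_g(f))-\alpha_g(y_n(f))\|\]
tend to zero pointwise. They are equicontinuous, because $(y_n(f))_n\in\ell^\I_\alpha(A)$, so they tend to zero uniformly. Lemma~\ref{lma:inter} shows that $\alpha$ is dual.
\end{proof}

\begin{cor}\label{cor:Z}
Every Rokhlin action of $G$ on a simple, separable, nuclear, $\JS$-stable $C^*$-algebra is dual if and only if $G_0$ is a Lie group of rank at most one.
\end{cor}
\begin{proof}
Sufficiency is Theorem~\ref{thm:Z}. If $G_0$ is not such a group, then case (I) or case (II) holds, and the Rokhlin action $\alpha\otimes\id_\JS$ of Theorem~\ref{thm:notdual} is not dual.
\end{proof}

\begin{rem}
For $G=\SU(2)$, the action $\alpha$ of Theorem~\ref{thm:notdual} is not dual, while $\alpha\otimes\id_\JS$ is. For Kirchberg algebras, the assumption that $G_0$ be a Lie group cannot simply be dropped, since the argument in case (II) works unchanged with $\mathcal O_\I$ in place of $\JS$. We do not claim that this assumption is necessary for Kirchberg algebras.
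\end{rem}

\end{document}
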